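\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lip}{{\rm Lip\,}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[Large time behavior by scaling]
{A short proof of large time behavior for some nonconvex Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran proved, by the nonlinear adjoint method, that periodic solutions of $u_t+H(x,Du)=0$ converge as $t\to\infty$ when $D_pH\cdot p\geq(\theta+1)H$ for some $\theta>0$ and the ergodic constant is zero.
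We prove this theorem in half a page by comparing the solution with its own dilations and time translates.
The same argument works for every $\theta\neq0$, while the statement fails for $\theta=0$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the limit as $t\to\infty$ of the viscosity solution of
\begin{equation}\label{eq:HJ}
\begin{cases}
u_t+H(x,Du)=0 \qquad &\text{ in } \T^n\times(0,\infty),\\
u(x,0)=g(x) \qquad &\text{ on } \T^n,
\end{cases}
\end{equation}
where $\T^n=\R^n/\Z^n$, $H\in C^2(\T^n\times\R^n)$, and $g\in C^2(\T^n)$.
No convexity is required of $H$.
We give a short proof of the convergence theorem of Tran \cite[Theorem 1.4]{Tran}, under exactly its hypotheses.
Throughout, $\|\cdot\|$ is the supremum norm on $\T^n$, and solutions, subsolutions and supersolutions are meant in the viscosity sense.

\subsection{Assumptions}
The two conditions on $H$ are those of \cite{Tran}.
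\begin{itemize}
\item[(A1)] As $|p|\to\infty$,
\[
\min_{x\in\T^n}\left(\frac12H(x,p)^2+D_xH(x,p)\cdot p\right)\longrightarrow+\infty.
\]
\item[(A2)] For some $\theta>0$,
\[
D_pH(x,p)\cdot p\geq(\theta+1)H(x,p)\qquad\text{ on }\T^n\times\R^n.
\]
\end{itemize}
We also suppose that the ergodic constant $\ol H(0)$ vanishes.
By definition, this means that the cell problem
\begin{equation}\label{eq:cell}
H(x,Dv)=0\qquad\text{ in }\T^n
\end{equation}
has a solution $v_0\in C(\T^n)$.

We use three textbook facts, for which see \cite{Barles} and \cite[Chapter 1]{tranbook}.
None of them involves (A2).
\begin{itemize}
\item[(F1)] \emph{Well-posedness.}
Under (A1), problem \eqref{eq:HJ} has a unique solution $u$, and $u$ is Lipschitz on $\T^n\times[0,\infty)$.
\item[(F2)] \emph{Comparison.}
Let $H$ be continuous.
Let $w_1,w_2\in C(\T^n\times[0,\infty))$ be a subsolution and a supersolution of $w_t+H(x,Dw)=0$, one of them locally Lipschitz.
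Then
\[
w_1-w_2\leq\max_{\T^n}\big(w_1(\cdot,0)-w_2(\cdot,0)\big)\qquad\text{ on }\T^n\times[0,\infty).
\]
\item[(F3)] \emph{Stability.}
A locally uniform limit of solutions is a solution.
\end{itemize}

\subsection{Main results}

\begin{thm}[Tran]\label{thm:main}
Suppose that {\rm(A1)} and {\rm(A2)} hold and that $\ol H(0)=0$.
Then, as $t\to\infty$, $u(\cdot,t)$ converges uniformly on $\T^n$ to a solution $v\in\Lip(\T^n)$ of \eqref{eq:cell}.
\end{thm}

\begin{rem}\label{rem:history}
Convergence results for convex Hamiltonians go back to \cite{NR,Fathi}.
Barles and Souganidis \cite{BS} reached nonconvex Hamiltonians by showing that $u$ is asymptotically monotone in time, and then using compactness and contraction.
Their method was simplified in \cite{BIM} and recently extended to the Wasserstein space in \cite{BZ}.
It obtains the monotonicity from a differential inequality for an auxiliary function, proved by multiplying variables.
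Conditions resembling (A2) occur in this line of work: see (H4)$'$ in \cite{BS} and the formal computations in \cite{Barles}.

The proof of Theorem \ref{thm:main} in \cite{Tran} follows \cite{CGMT}.
It adds a viscosity $\ep\Delta u^\ep$ and solves the adjoint of the linearized equation.
Representation formulas for $u^\ep$ and $u^\ep_t$, together with a weighted Hessian estimate, give a lower bound on $u^\ep_t$.
The error estimate $|u^\ep-u|\leq C(1+t)\ep^{1/2}$ then transfers the information to $u$ at times $t=\ep^{-1/4}$.
None of these ingredients is needed below.
\end{rem}

\begin{rem}\label{rem:credit}
Our proof has two steps, and the first is not new.
It is the scaling argument of B\'enilan and Crandall \cite{BC}, and it shows that $t^{1/\theta}u$ is nondecreasing in $t$ when $g\geq0$.
Tran proves this monotonicity in \cite[Lemma 4.5]{Tran}, and again by scaling in \cite[Section 4.3]{Tran}.
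It appears there after the convergence theorem, and its usefulness is left open in \cite[Remark 8]{Tran}.

Our contribution is the observation that this monotonicity implies the whole theorem through the single chain of inequalities \eqref{eq:chain}.
That chain is a compressed form of the compactness and contraction argument of \cite{BS}.
It removes the need to construct a limiting evolution, as in \cite{BS,BIM}, or to show first that limit points are subsolutions of \eqref{eq:cell}, as in \cite{Tran}.
It also bypasses the bound $u_t\geq-C/t$, which is obtained by the adjoint method in \cite[Corollary 4.4]{Tran} and is mentioned in \cite[Remark 7]{Tran} as another route to the theorem.
\end{rem}

The proof is insensitive to the sign of $\theta$ and to the direction of the inequality in (A2).

\begin{thm}\label{thm:general}
Suppose that {\rm(A1)} holds, that $\ol H(0)=0$, and that, for some real $\theta\neq0$, the function $D_pH\cdot p-(\theta+1)H$ does not change sign on $\T^n\times\R^n$.
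Then the conclusion of Theorem \ref{thm:main} holds.
\end{thm}

For $\theta>0$, the reversed inequality was already noted in \cite[Remark 7]{Tran}.
Negative $\theta$ is not treated there.
The choice $\theta=-1$ covers Hamiltonians that are nondecreasing along rays, that is, $D_pH\cdot p\geq0$.

\subsection*{Organization of the paper}
Section \ref{sec:proof} contains the complete proof of Theorem \ref{thm:main}.
Section \ref{sec:further} is not needed for it.
There we prove Theorem \ref{thm:general}, show that $\theta=0$ must be excluded, and derive the Lipschitz bound in (F1) without vanishing viscosity.

\section{Large time behavior}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Adding a constant to $g$ adds the same constant to $u$, so we may assume that $g\geq0$.
By (F2), $|u-v_0|\leq\|g-v_0\|$.
Hence, by (F1) and the Arzel\`a--Ascoli theorem, $\{u(\cdot,t)\}_{t\geq0}$ is precompact in $C(\T^n)$.

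\medskip

\noindent{\bf Step 1. Comparison with dilations.}
By (A2), $\mu^{-(\theta+1)}H(x,\mu p)$ has a nonnegative derivative in $\mu>0$.
Thus, for $\mu\in(0,1]$,
\[
H(x,\mu p)\leq\mu^{\theta+1}H(x,p).
\]
It follows that $w(x,t)=\mu u(x,\mu^\theta t)$ is a subsolution.
Indeed, each element of the superdifferential $D^+w(x,t)$ has the form $(\mu p,\mu^{\theta+1}a)$ with $(p,a)\in D^+u(x,\mu^\theta t)$, and
\[
\mu^{\theta+1}a+H(x,\mu p)\leq\mu^{\theta+1}\big(a+H(x,p)\big)\leq0.
\]
Since $w(\cdot,0)=\mu g\leq g$, (F2) gives
\begin{equation}\label{eq:dilation}
\mu u(x,\mu^\theta t)\leq u(x,t)\qquad\text{ for }\mu\in(0,1],\ (x,t)\in\T^n\times[0,\infty).
\end{equation}

\medskip

\noindent{\bf Step 2. Comparison with translates.}
Let $v$ be any uniform limit of $u(\cdot,T_k)$ with $0<T_k\to\infty$, and fix $s,h\geq0$.
Apply \eqref{eq:dilation} with $t=T_k+h$ and $\mu^\theta=T_k/(T_k+h)$, and then (F2) to the solutions $u(\cdot,T_k+\cdot)$ and $u(\cdot,s+\cdot)$:
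\begin{equation}\label{eq:chain}
\left(\frac{T_k}{T_k+h}\right)^{1/\theta}u(x,T_k)\leq u(x,T_k+h)\leq u(x,s+h)+\|u(\cdot,T_k)-u(\cdot,s)\|.
\end{equation}
Letting $k\to\infty$, we get
\[
v(x)\leq u(x,s+h)+\|v-u(\cdot,s)\|.
\]
Take the lower limit as $h\to\infty$, and then let $s\to\infty$ along $\{T_k\}$.
This gives $v(x)\leq\liminf_{t\to\infty}u(x,t)$.
The opposite inequality holds by the choice of $v$, so
\[
v(x)=\liminf_{t\to\infty}u(x,t)\qquad\text{ for all }x\in\T^n.
\]
The right-hand side does not depend on $\{T_k\}$.
By precompactness, $u(\cdot,t)\to v$ uniformly as $t\to\infty$.
Finally, $v$ is Lipschitz by (F1), and it solves \eqref{eq:cell} by (F3) applied to $u(\cdot,T_k+\cdot)$.
\end{proof}

\begin{rem}
In Step 1, both $p$ and $\mu p$ lie in the closed ball of radius $\|Du\|_{L^\infty}$ about the origin.
So (A2) is needed only on that ball, which recovers the local version in \cite[Remark 7]{Tran}.
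\end{rem}

\section{Further results}\label{sec:further}

\subsection{Other exponents}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Replacing $u$ by $-u$ and $H(x,p)$ by $-H(x,-p)$ preserves the equation, (A1), and the solvability of \eqref{eq:cell}.
It reverses the sign of $D_pH\cdot p-(\theta+1)H$.
We may therefore assume that this function is nonnegative, and also that $g\geq0$.
The case $\theta>0$ is Theorem \ref{thm:main}, so let $\theta<0$.

Neither the precompactness nor Step 1 used the sign of $\theta$.
We may thus apply \eqref{eq:dilation} with $t=T_k$ and $\mu=((T_k+h)/T_k)^{1/\theta}\in(0,1]$.
Together with (F2), this gives
\[
\left(\frac{T_k}{T_k+h}\right)^{1/\theta}u(x,T_k)\geq u(x,T_k+h)\geq u(x,s+h)-\|u(\cdot,T_k)-u(\cdot,s)\|.
\]
Let $k\to\infty$, take the upper limit as $h\to\infty$, and let $s\to\infty$ along $\{T_k\}$.
Every limit point $v$ then equals $\limsup_{t\to\infty}u(\cdot,t)$, and we conclude as before.
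\end{proof}

Traveling waves, the obstruction pointed out in \cite{BS}, rule out $\theta=0$.

\begin{ex}
Let $n=1$ and $H(x,p)=p$.
Then {\rm(A1)} holds, $\ol H(0)=0$, and $D_pH\cdot p-H\equiv0$.
The solution $u(x,t)=g(x-t)$ has no limit unless $g$ is constant.
\end{ex}

\subsection{The Lipschitz bound}
Fact (F1) is usually proved by Bernstein's method for the viscous equation, and \cite{Tran} quotes it in that form.
For completeness, we give a first-order proof.
Note that (A1) and (A2) do not force $H\to+\infty$, as $H=-|p|^2$ shows.

\begin{lem}\label{lem:coercive}
If {\rm(A1)} holds, then $\min_{x\in\T^n}|H(x,p)|\to\infty$ as $|p|\to\infty$.
\end{lem}

\begin{proof}
Fix $p$, and let $M$ be the minimum appearing in (A1), so that $M-\frac12H^2\leq D_xH\cdot p$ on $\T^n$.
Put $\chi(r)=\max\{M-\frac12r^2,0\}$, and let $X$ be a primitive of $\chi$.
Multiplying by $\chi(H)$, we obtain
\[
\chi(H)^2\leq p\cdot D_x\big(X(H(x,p))\big).
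\]
The right-hand side has integral zero over $\T^n$.
Hence $\chi(H)\equiv0$, that is, $\frac12H(\cdot,p)^2\geq M$.
By (A1), $M\to\infty$ as $|p|\to\infty$.
\end{proof}

\begin{proof}[Proof of {\rm(F1)}]
Let $C=\|H(\cdot,Dg)\|$.
By Lemma \ref{lem:coercive}, there is $R>\|Dg\|$ such that $|H(x,p)|>C$ whenever $|p|\geq R$.
Set $H_R(x,p)=H(x,\pi(p))$, where $\pi$ is the projection onto $\ol B(0,R)$.
For a bounded, globally Lipschitz Hamiltonian and Lipschitz initial data, the Cauchy problem has a solution that is Lipschitz on bounded time intervals \cite{ES}.
Let $w$ be this solution for $H_R$ and $g$.

Comparison with $g\pm Ct$ gives $\|w(\cdot,h)-g\|\leq Ch$.
Comparison of $w$ with its time translates then gives $|w_t|\leq C$.
So $|H_R(x,Dw)|\leq C$ almost everywhere, which forces $|Dw|<R$ almost everywhere.
Thus $w$ is globally Lipschitz, and the spatial parts of its sub- and superdifferentials lie in $\ol B(0,R)$, where $H_R=H$.
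Therefore $w$ solves \eqref{eq:HJ}, and it is the only solution by (F2).
\end{proof}

\end{document}
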